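# Purity of preprojective stacks by marking a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davison proved, using cohomological Donaldson–Thomas theory, that the Borel–Moore homology of the stack of representations of a preprojective algebra is pure of Tate type. We give a short proof by induction on the dimension vector. It uses one lemma of linear algebra, the Euler class of projective space, and classical facts about algebraic cycles and group actions.

## 1. Introduction

Let $Q$ be a finite quiver with vertex set $I$. Loops and multiple arrows are allowed. The double $\overline Q$ has an opposite arrow $a^*$ for each arrow $a$ of $Q$. Put $a^{**}=a$, $\epsilon(a)=1$ and $\epsilon(a^*)=-1$. For finite-dimensional $I$-graded complex vector spaces $V,W$, put
$$L(V,W)=\bigoplus_{i\in I}\operatorname{Hom}(V_i,W_i),\qquad E(V,W)=\bigoplus_{h:\,i\to j\text{ in }\overline Q}\operatorname{Hom}(V_i,W_j).$$
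A *representation* means a pair $(V,x)$ with $x\in E(V,V)$, with no relation imposed. The moment map is
$$\mu(x)=\sum_h\epsilon(h)\,x_hx_{h^*}\in L(V,V).$$
It has trace zero. For $V$ of dimension vector $d\in\mathbb N^I$, put
$$G_d=\prod_i GL(V_i),\qquad Z_d=\mu^{-1}(0),\qquad \mathfrak M_d=[Z_d/G_d].$$
Thus $\mathfrak M_d$ is the stack of $d$-dimensional modules over the preprojective algebra of $Q$.

**Theorem A** (Davison [D1, Theorem A]). *For every $Q$ and $d$, the mixed Hodge structure on $H^{BM}(\mathfrak M_d,\mathbb Q)=H_c(\mathfrak M_d,\mathbb Q)^\vee$ is pure of Tate type. That is, for all $k\in\mathbb Z$, the group $H_c^{2k+1}$ vanishes and $H_c^{2k}$ is a direct sum of copies of $\mathbb Q(-k)$.*

### Previous work

Davison's proof passes to the vanishing cycles of a potential on the tripled quiver. It uses the cohomological integrality theorem [DM], two dimensional reductions, a support lemma for BPS sheaves, and purity of a nilpotent locus. He remarks in [D1, §1.3] that, outside finite type, no proof avoiding integrality and dimensional reduction was known.

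Purity was later extended to 2-Calabi–Yau categories [D2] and to symplectic stacks [H]; see also [BDIKP]. These arguments again use vanishing cycles and integrality. Schiffmann and Vasserot [SV1] proved purity for the semi-nilpotent substacks.

Recently Davison–Hennecart [DH] and Schiffmann–Vasserot [SV2] proved that affinized BPS cohomology is tautologically generated. Together with the PBW theorem of [D1], this gives algebraic generators for the rational homology of $\mathfrak M_d$. Both papers build on the Donaldson–Thomas results above.

### What is new

We prove the following statement directly. It implies Theorem A at once (see §2).

**Theorem B.** *For every $Q$ and $d$, the space $H^{BM}_*(\mathfrak M_d,\mathbb Q)$ is spanned by classes of algebraic cycles.*

The contribution is the proof. It uses no vanishing cycles, dimensional reduction, Hall algebras, perverse sheaves or point counts.

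The idea is to mark a line $\ell\subset V$ and to weaken the equation $\mu(x)=0$ to $\operatorname{im}\mu(x)\subset\ell$. There are three steps.

1. An Euler class exhibits the homology of $\mathfrak M_d$ as a direct summand of the homology of the enlarged stack (§3).
2. The enlarged stack is stratified by the dimension vector $e\ne0$ of the subrepresentation generated by $\ell$. Up to affine bundles, each stratum is $N_e\times B\mathbb C^*\times\mathfrak M_{d-e}$, with $N_e$ a smooth Nakajima quiver variety (§§4–5).
3. The factor $N_e$ is handled by a classical argument, given in full in §5. The factor $\mathfrak M_{d-e}$ is handled by induction.

In §7 we show that the same proof gives Davison's generalization to semistable modules [D1, Theorem 6.4]. It also works over $\mathbb Z[1/m!]$, where $m=\max_i d_i$, and shows that the homology is torsion-free over that ring. I have not seen this last statement in the literature.

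Several ingredients are borrowed. Removing a framing by the Euler class of a projective bundle is familiar from wall-crossing [M, JS]. Enlarging a quiver to reach smooth quiver varieties is the method of [HLRV], and [DH] uses a flag correspondence related to our map $\iota_*\pi^*$ in §3. The stratification is a Harder–Narasimhan stratification for framed representations; compare [ER], [HL] and [D1, §7.3]. The argument in §5 is the diagonal argument of Ellingsrud–Strømme [ES], as adapted by Nakajima [N, §7].

## 2. Standard facts about cycles

Varieties are complex and reduced, but may be reducible. We write $H_*$ for Borel–Moore homology, with rational coefficients until §7.

Let a linear algebraic group $G$ act on a variety $X$. As usual,
$$H_k([X/G])=H_{k+2u}\big((X\times U)/G\big)(-u).$$
Here $U$ is an open subset of a $u$-dimensional representation of $G$, the action on $U$ is free, and the complement of $U$ has sufficiently large codimension, depending on $k$. This is dual to the definition of $H_c$ in [D1, §3.2].

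A class is *algebraic* if it is a linear combination of classes of closed subvarieties of the approximation $(X\times U)/G$. The homology and its algebraic classes depend only on the stack [EG]. All operations below are performed on such approximations. We say that a stack *has algebraic homology* if all its homology classes are algebraic.

**Theorem B implies Theorem A.** The class of an irreducible closed subvariety $W$ of dimension $k$ is the image of a generator of $H_{2k}(W)=\mathbb Q(k)$ under a morphism of mixed Hodge structures. So if a stack has algebraic homology, its odd homology vanishes and its $H_{2k}$ is a quotient of a direct sum of copies of $\mathbb Q(k)$. Such a quotient is again a direct sum of copies of $\mathbb Q(k)$. Now dualize. ∎

By an *affine bundle* we mean a Zariski locally trivial fibration whose fibre is an affine space.

**Lemma 1.**

(a) *If a closed substack and its open complement have algebraic homology, so does the whole stack.*

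(b) *A product of two stacks with algebraic homology has algebraic homology.*

(c) *Suppose that $\mathfrak X'\to\mathfrak X$ is, on approximations, an affine bundle or a proper bijection. Then $\mathfrak X'$ has algebraic homology if and only if $\mathfrak X$ does.*

*Proof.* For (a), use the exact sequence $H_k(X')\to H_k(X)\to H_k(X\setminus X')$, and lift cycles on $X\setminus X'$ by taking closures. Part (b) is the Künneth formula. For (c), pullback along an affine bundle is bijective on homology and surjective on Chow groups [F, Proposition 1.9]. A proper bijection is a homeomorphism that matches up the closed subvarieties. ∎

Part (c) applies to equivariant vector bundles. It also applies to $[X/P_0]\to[X/P]$, where $P\subset G_d$ is a parabolic subgroup with Levi factor $P_0$. Indeed, $P/P_0$ is an affine space, and principal $P$-bundles are Zariski locally trivial.

## 3. Marking a line

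Let $d\neq0$. Choose a vertex $o$ with $n:=d_o\ge1$, and let $\mathbb P$ be the projective space of lines in $V_o$. Define the $G_d$-variety
$$Y_d=\{(x,\ell)\in E(V,V)\times\mathbb P:\ \operatorname{im}\mu(x)\subset\ell\}.$$

**Proposition 2.** *The homology of $\mathfrak M_d$ is, up to a shift, a direct summand of that of $[Y_d/G_d]$. If $[Y_d/G_d]$ has algebraic homology, so does $\mathfrak M_d$.*

*Proof.* Let $(x,\ell)\in Y_d$. The graded map $\mu(x)$ vanishes on $V_i$ for $i\ne o$. It acts on $\ell$ by its trace, which is zero. Hence
$$\mu(x)\in\operatorname{Hom}(V_o/\ell,\ell)=T^*_\ell\mathbb P .$$
So $\mu$ is an equivariant section of the pullback $\Omega$ of $T^*\mathbb P$ to $Y_d$. Its zero set is $Z_d\times\mathbb P$. Consider the projection and the inclusion
$$Z_d\xleftarrow{\ \pi\ }Z_d\times\mathbb P\xrightarrow{\ \iota\ }Y_d .$$

Pull back the Thom class of $\Omega$ along the section. Cap product with the resulting class is the Gysin map
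$$\kappa:H_k([Y_d/G_d])\longrightarrow H_{k-2(n-1)}([(Z_d\times\mathbb P)/G_d]).$$
It satisfies $\kappa\iota_*=c_{n-1}(\Omega)\cap-$, and it takes algebraic classes to algebraic classes [F, §19.2]. Neither fact requires $Y_d$ to be smooth or the section to be regular.

The class $c_{n-1}(\Omega)$ has degree $(-1)^{n-1}n$ on the fibres of the projective bundle $\pi$. Therefore, for every $\alpha\in H_*(\mathfrak M_d)$,
$$\pi_*\kappa\,(\iota_*\pi^*\alpha)=\pi_*\big(c_{n-1}(\Omega)\cap\pi^*\alpha\big)=(-1)^{n-1}n\,\alpha .$$
So $\pi_*\kappa$ is a split surjection, and it preserves algebraic classes. ∎

## 4. The subrepresentation generated by the line

A line $\ell\subset W_o$ *generates* a representation $(W,x')$ if it lies in no proper subrepresentation. Since kernels and images of morphisms are subrepresentations, we then have:

$(*)$ A morphism of representations out of $W$ that kills $\ell$ is zero. A morphism into $W$ whose image contains $\ell$ is surjective.

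For representations $(V,x)$ and $(W,x')$, define the linear map
$$D_{x',x}:E(V,W)\to L(V,W),\qquad D_{x',x}(y)=\sum_h\epsilon(h)\,(x'_hy_{h^*}+y_hx_{h^*}).$$

**Lemma 3.** *If $\ell$ generates $(W,x')$, then $\operatorname{im}D_{x',x}+L(V,\ell)=L(V,W)$.*

*Proof.* Let $f\in L(W,V)$ be orthogonal to the left side under the trace pairing. We have
$$\operatorname{tr}\big(fD_{x',x}(y)\big)=\sum_h\epsilon(h)\operatorname{tr}\big((fx'_h-x_hf)\,y_{h^*}\big).$$
This vanishes for all $y$, so $f$ is a morphism of representations. Orthogonality to $L(V,\ell)$ says that $f(\ell)=0$. By $(*)$, $f=0$. ∎

For a dimension vector $e$ with $e_o\ge1$, let $Y_e^\circ\subset Y_e$ be the open subset where $\ell$ generates the whole representation.

**Proposition 4.** *Suppose that $[Y_e^\circ/G_e]$ and $\mathfrak M_{d-e}$ have algebraic homology for all $e\le d$ with $e_o\ge1$. Then so does $[Y_d/G_d]$.*

*Proof.* Let $Y_{d,e}\subset Y_d$ be the set where the subrepresentation generated by $\ell$ has dimension vector $e$. Let $\operatorname{Gr}_e$ be the variety of graded subspaces of $V$ of dimension vector $e$, and put
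$$J_e=\{(x,\ell,S)\in Y_d\times\operatorname{Gr}_e:\ S\text{ is a subrepresentation containing }\ell\}.$$
The projection $J_e\to Y_d$ is proper, so its image $C_e$ is closed. List the vectors $e$ in order of nondecreasing $|e|=\sum_i e_i$. Then $Y_{d,e}$ is the complement in $C_e$ of the earlier sets $C_{e'}$. Thus the $Y_{d,e}$ are the successive differences of a filtration of $Y_d$ by closed invariant subsets. By Lemma 1(a), it suffices to treat each $[Y_{d,e}/G_d]$.

Over $Y_{d,e}$ the projection from $J_e$ is a proper bijection. Fix $S\in \operatorname{Gr}_e$, with stabilizer $P\subset G_d$. Since $\operatorname{Gr}_e=G_d/P$, the part of $J_e$ over $Y_{d,e}$ is $G_d\times^PA$, where
$$A=\{(x,\ell)\in Y_d:\ \text{the subrepresentation generated by }\ell\text{ is }S\}.$$
Choose a graded splitting $V=S\oplus R$. It gives a Levi factor $P_0=G_e\times G_{d-e}$ of $P$. By Lemma 1(c), it suffices to treat $[A/P]$, and hence to treat $[A/P_0]$.

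For $x$ preserving $S$, write
$$x=\begin{pmatrix}x'&y\\0&x''\end{pmatrix},\qquad 
\mu(x)=\begin{pmatrix}\mu(x')&D_{x',x''}(y)\\0&\mu(x'')\end{pmatrix}.$$
Then $(x,\ell)$ lies in $A$ exactly when $(x',\ell)\in Y^\circ_e$, $x''\in Z_{d-e}$, and $y$ lies in the kernel of
$$E(R,S)\xrightarrow{\ D_{x',x''}\ }L(R,S)\longrightarrow L(R,S/\ell).$$
By Lemma 3, this composite is surjective at every point of $Y_e^\circ\times Z_{d-e}$. So $A$ is a $P_0$-equivariant vector bundle over $Y_e^\circ\times Z_{d-e}$. Lemma 1(b) and (c) finish the proof. ∎

## 5. The case where the line generates

We use two classical theorems.

**Quiver moduli** [K]. Give the vertices of a quiver integer weights, so that a fixed dimension vector has total weight zero. A representation of that dimension is *semistable* (resp. *stable*) if all its proper nonzero subrepresentations have weight $\le0$ (resp. $<0$). For a closed invariant subvariety of the representation space, the semistable locus is open and has a GIT quotient that is projective over the affine quotient. The quotient is geometric on the stable locus. By [L], it is a principal bundle there if the stabilizers are trivial.

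**Białynicki-Birula decomposition** [BB]. Let $\mathbb C^*$ act on a smooth quasi-projective variety $N$ so that every point has a limit as $t\to0$. Each connected component $F$ of the fixed locus is smooth, and $TF$ is the weight zero part of $TN|_F$. The points with limit in $F$ form an affine bundle over $F$. These bundles are the successive differences of a filtration of $N$ by closed subsets. (To get the filtration, embed $N$ equivariantly in a projective space and order the points by the lowest weight of a nonzero coordinate.)

**Proposition 5.** *For every $e$ with $e_o\geq 1$, the stack $[Y_e^\circ/G_e]$ has algebraic homology.*

*Proof.* In this proof $V$ has dimension vector $e$, and $G=G_e$.

**Step 1: a smooth quotient.** Put
$$M=\{(x,v,\phi)\in E(V,V)\oplus V_o\oplus V_o^*:\ \mu(x)+v\phi=0,\ v\text{ generates }(V,x)\}.$$
The differential of the equation is $(y,a,b)\mapsto D_{x,x}(y)+a\phi+vb$. It is surjective by Lemma 3, so $M$ is smooth. If $g\in G$ fixes a point of $M$, then $g-1=0$ by $(*)$.

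View triples $(x,v,\phi)$ as representations of $\overline Q$ with an extra one-dimensional vertex $\infty$, joined to $o$ by two opposite arrows. Give $\infty$ weight $|e|$ and every other vertex weight $-1$. Then stability and semistability both say that $v$ generates. So $M$ is a principal $G$-bundle over a smooth variety $N=N_e$, which is projective over
$$N_0=\{\mu(x)+v\phi=0\}/\!\!/G.$$

The map $M\to Y_e^\circ$, $(x,v,\phi)\mapsto(x,\mathbb Cv)$, is a principal $\mathbb C^*$-bundle for the action $(x,zv,z^{-1}\phi)$. This is also the action of the scalar $z\in G$, so it is trivial on $N$. Hence
$$[Y_e^\circ/G]=[M/(G\times\mathbb C^*)]=N\times B\mathbb C^* .$$
The stack $B\mathbb C^*$ is approximated by projective spaces, so it has algebraic homology. It remains to treat $N$.

**Step 2: reduction to a projective variety.** Now let $\mathbb C^*$ act by $t(x,v,\phi)=(tx,tv,t\phi)$. This action contracts $N_0$ to a point. Since $N\to N_0$ is projective, every point of $N$ has a limit as $t\to0$, and the fixed locus is projective. By the Białynicki-Birula decomposition and Lemma 1, it suffices to show that each fixed component $F$ has algebraic homology.

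**Step 3: the diagonal.** For points $p=(x,v,\phi)$ and $p'=(x',v',\phi')$ of $M$, consider
$$L(V,V)\xrightarrow{\ \sigma\ }E(V,V)\oplus V_o\oplus V_o^*\xrightarrow{\ \tau\ }L(V,V),\tag{1}$$
where
$$\sigma(f)=(x'f-fx,\ -fv,\ \phi'f),\qquad \tau(y,a,b)=D_{x',x}(y)+a\phi+v'b .$$
This is a complex, because
$$\tau\sigma(f)=(\mu(x')+v'\phi')f-f(\mu(x)+v\phi)=0.$$
The map $\sigma$ is injective by $(*)$, and $\tau$ is surjective by Lemma 3. The element $s=(0,-v',\phi)$ lies in $\ker\tau$.

Let the first factor of $G\times G$ act on $p$ and on the sources of the linear maps in (1). Let the second act on $p'$ and on their targets. Then (1) descends to a complex of vector bundles on $N\times N$. Its terms are direct sums of external tensor products of the bundles $M\times^GV_i$, their duals, and the trivial bundle. Its middle cohomology is a vector bundle $\mathcal E$, with a section induced by $s$.

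On the diagonal, $\tau$ is the differential of the equation of $M$ and $-\sigma$ is the infinitesimal action of $G$. So $\mathcal E$ restricts to $TN$ there.

The section vanishes exactly where $s=\sigma(f)$ for some $f$, that is, where
$$x'f=fx,\qquad fv=v',\qquad \phi'f=\phi .$$
Such an $f$ is invertible by $(*)$, and the equations say that $p'=f\cdot p$. So the zero locus is the diagonal. This also holds scheme-theoretically. Over the zero scheme, $f$ is a map of vector bundles that identifies the two families of triples, so the two projections to $N$ agree on it.

The data $\sigma,\tau,s$ are linear in $(p,p')$. They are therefore equivariant for the diagonal scaling action, if we give the three terms of (1) the weights $0,1,2$. Restrict to $F\times F$, where $\mathbb C^*$ acts trivially, and let $\mathcal E^0$ be the weight zero part of $\mathcal E$. It restricts to $TF$ on the diagonal, so it has rank $r=\dim F$. Our section is invariant, so it is a section of $\mathcal E^0$. Its zero scheme is the diagonal $\Delta_F$, which has codimension $r$. Hence
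$$[\Delta_F]=c_r(\mathcal E^0).$$

The bundle $\mathcal E^0$ is the only cohomology of the weight zero part of (1). The terms of that complex are again direct sums of external tensor products, as one sees by splitting each factor into weight subbundles. So $c_r(\mathcal E^0)$ is an integer polynomial in Chern classes of bundles pulled back from the two copies of $F$. Thus
$$[\Delta_F]=\sum_j\alpha_j\times\beta_j$$
with $\alpha_j,\beta_j$ algebraic classes on $F$.

Since $F$ is smooth and projective, the correspondence $[\Delta_F]$ acts as the identity on its homology. Every class $\gamma$ therefore equals $\sum_j\big(\int_F\gamma\cdot\alpha_j\big)\beta_j$, and is algebraic. ∎

## 6. Proof of Theorems A and B

We use induction on $|d|$. For $d=0$ the stack is a point. For $d\ne0$, choose a vertex $o$ with $d_o\ge1$.

Let $e\le d$ with $e_o\ge1$. Then $\mathfrak M_{d-e}$ has algebraic homology by induction, and $[Y_e^\circ/G_e]$ has algebraic homology by Proposition 5. By Proposition 4, so does $[Y_d/G_d]$. By Proposition 2, so does $\mathfrak M_d$. This proves Theorem B, and hence Theorem A. ∎

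## 7. Stability conditions and denominators

Let $\theta\in\mathbb Z^I$ satisfy $\theta\cdot d=0$, and let $\mathfrak M_d^\theta\subset\mathfrak M_d$ be the open substack of $\theta$-semistable modules. For fixed $d$, semistability for each King stability condition of [D1] is of this form: subtract the slope of $d$ and clear denominators.

**Theorem C.** *Let $m=\max_id_i$ and $\Lambda=\mathbb Z[1/m!]$. Then $H^{BM}_*(\mathfrak M_d^\theta,\Lambda)$ is torsion-free and spanned by algebraic classes. In particular, $H^{BM}_*(\mathfrak M_d^\theta,\mathbb Q)$ is pure of Tate type.*

*Proof.* We make two independent changes to the proof above.

**Stability.** Let $\mathcal A$ be the category of $\theta$-semistable representations of $\overline Q$ of weight zero. It is closed under kernels, images, cokernels and extensions [K]. The subobjects in $\mathcal A$ of an object are its subrepresentations of weight zero. They are closed under intersection, so each line lies in a smallest one.

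In §§3–6, use only dimension vectors of weight zero. Require $x$ to be semistable in the definitions of $Z_d$, $Y_d$ and $M$. Interpret "generate" using subobjects in $\mathcal A$.

Then $(*)$ remains true, and so does Lemma 3. Proposition 2 is unchanged. In Proposition 4, the block triangular $x$ is semistable if and only if $x'$ and $x''$ are. So no new condition is imposed on $y$, and the proof is unchanged.

In Proposition 5, only the weights used to construct $N$ change. Fix an integer $K>|e|$. Give $i\in I$ the weight $K\theta_i-1$, and give $\infty$ the weight $|e|$.

Suppose that $\mu(x)+v\phi=0$. Any $x$-invariant graded subspace $S$ is preserved by $v\phi$, so $\phi(S)=0$ or $v\in S$.

- If $\phi(S)=0$ and $S\ne0$, then $S$ is a subrepresentation of the triple, of weight $K\theta(S)-\dim S$. This weight is nonzero, and it is negative exactly when $\theta(S)\le0$.
- If $v\in S$ and $S\neq V$, then $S$ together with the vertex $\infty$ is a subrepresentation, of weight $K\theta(S)+|e|-\dim S$. This weight is nonzero, and it is negative exactly when $\theta(S)<0$.

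These are all the proper nonzero subrepresentations of the triple. So stability and semistability both say that $(V,x)\in\mathcal A$ and that $v$ generates it in $\mathcal A$, as required. Steps 2 and 3 apply as written.

**Coefficients.** Replace "has algebraic homology" by "has torsion-free $\Lambda$-homology spanned by algebraic classes". Lemma 1 still holds. In (a), the long exact sequence breaks into short exact sequences because the odd homology vanishes. In (b), the homology groups are finitely generated and free over $\Lambda$, so the Künneth formula applies. Part (c) is unchanged.

Proposition 2 divides only by a positive integer $n\le m$, which is a unit in $\Lambda$, and a direct summand of a torsion-free module is torsion-free. Finally, the formula $\gamma=\sum_j(\int_F\gamma\cdot\alpha_j)\beta_j$ in Proposition 5 holds over $\mathbb Z$. It shows that $H_*(F,\mathbb Z)$ is torsion-free and spanned by algebraic classes. The induction of §6 now proves the theorem. ∎
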